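# Resonant Response of Lyapunov Exponents to Scalar Hair around a Black Hole in Horndeski Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how scalar hair changes the Lyapunov exponents of a spinning test particle around a hairy black hole in Horndeski gravity. The motion obeys the Mathisson-Papapetrou-Dixon equations with the Tulczyjew-Dixon condition. We reduce the tilt dynamics about an aligned-spin orbit to two linear equations, exact in the spin $S$, and obtain three results. First, for every $S>0$, arbitrarily weak hair $h$ opens a $1{:}1$ polar-radial resonance among weak-field orbits that are stable in Schwarzschild spacetime. We give its position, width and growth rate in closed form. Second, near the plunge threshold and for generic parameters, the exponent has infinitely many peaks in $h$ below a critical spin and is monotonic in the adjacent spin range above it. Third, for small spin we compute the largest exponent of all orbits in the potential well, chaotic or not, to leading order. It is a comb of lines of explicit shape, located where twice the polar frequency is a multiple of the radial frequency.

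## I. Introduction

Stationary black holes (BHs) in Einstein-Maxwell theory are fixed by their mass, charge and angular momentum [1]. Scalar-tensor theories can evade this restriction. A simple example is the static solution of quartic Horndeski gravity found in Ref. [2], which differs from the Schwarzschild metric by a logarithmic term.

A spinning particle is a sensitive probe of such a term, because the Mathisson-Papapetrou-Dixon (MPD) equations [3] couple the spin to the curvature. Suzuki and Maeda found chaos in Schwarzschild spacetime at large spin [4]. Later simulations found resonances and chaos at much smaller spins [5–7], and Kao and Cho applied Melnikov's method [8]. Analytically, the motion is integrable at linear order in spin in every static spherical metric [9]. At quadratic order, integrability in Einstein backgrounds depends on the particle's quadrupole [10]. The aligned-spin motion is known exactly [11]. Bizyaev reduced the full Schwarzschild problem and found pitchfork bifurcations of its periodic orbits numerically [12].

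Yu, Chen, Li, Zhang and Wu [13] computed Lyapunov exponents (LEs) around the Horndeski BH for nearly aligned initial data and four values of the hair $h$. The response was non-monotonic at spins $S=0.5$ and $1$ and monotonic at $S=1.5$. They attributed the largest peak to the overlap of a $2{:}1$ azimuthal resonance with a $1{:}1$ polar lock. Related numerical studies treat other modified backgrounds [14]. We know of no earlier derivation of the dependence of the exponents on the hair.

In this work we derive that dependence in three regimes: the weak field at any spin (Theorem 1), the plunge threshold at finite spin (Theorem 2), and arbitrary spin orientation at small spin (Theorem 3). The tools are classical. Cascades of stability transitions near a saddle-center loop are due to Churchill, Pecelli and Rod and to Heggie [15]. The use of a reflection coefficient along such a loop follows Grotta Ragazzo [16]. Our contribution is the exact tilt equations, the three response laws, and the proof that the resonances of Theorems 1 and 2 have nonzero strength.

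The paper is organized as follows. Sec. II reduces the MPD equations, and Sec. III describes the effective potential. Sec. IV proves the three theorems. Sec. V notes their imprint on the waveform, and Sec. VI concludes. The Appendix evaluates the integral that controls the cascade.

## II. Spinning Particle Dynamics in a Hairy Spacetime

### A. The Hairy BH Solution

We use geometric units and set the BH mass to one. Energy, angular momentum and spin are taken per unit particle mass. The metric is [2, 13]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac2r-\frac hr\ln\frac r2,\qquad h\ge0. \tag{1}$$

The curvature map $S^{\mu\nu}\mapsto\frac12R^{\mu\nu}{}_{\alpha\beta}S^{\alpha\beta}$ has eigenvalue $k_1=-f''/2$ on the $t$–$r$ plane, $k_3=(1-f)/r^2$ on the $\theta$–$\phi$ plane, and $k_2=-f'/(2r)$ on the mixed planes. We define

$$\alpha=k_1-k_2,\qquad\gamma=k_3-k_2,\qquad Q=1-r^2\gamma=f-\tfrac12rf'.$$

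### B. MPD Equations

With the Tulczyjew-Dixon condition, the equations of motion are

$$\frac{Dp^\mu}{d\tau}=-\frac12R^\mu{}_{\nu\alpha\beta}u^\nu S^{\alpha\beta},\qquad\frac{DS^{\mu\nu}}{d\tau}=p^\mu u^\nu-p^\nu u^\mu,\qquad p_\mu S^{\mu\nu}=0,\qquad p\cdot u=-1. \tag{2}$$

The spin vector $s$ is orthogonal to $p$, has constant length $S$, and satisfies $Ds/d\tau\parallel p$.

Choose an orthonormal frame with $\mathbf e_0,\mathbf e_1$ in the $t$–$r$ plane and $\mathbf e_2,\mathbf e_3$ tangent to the sphere, such that

$$p=\rho\,\mathbf e_0+q\,\mathbf e_2,\qquad\rho=\sqrt{1+q^2},\qquad q>0.$$

Put $A=\mathbf e_0(r)$ and $G=\mathbf e_1(r)=\sqrt{f+A^2}$, so that $\nabla r=G\mathbf e_1-A\mathbf e_0$. Put also $\ell=rq$ and $\mathcal E=\rho G$.

The particle's rest space has the basis $\mathbf b_1=\mathbf e_1$, $\mathbf b_2=q\mathbf e_0+\rho\mathbf e_2$, $\mathbf b_3=\mathbf e_3$. In it the spin tensor is $s_1\mathbf b_2\wedge\mathbf b_3+\text{cyclic}$. The force $F=Dp/d\tau$ and the vector $w=u-p$ lie in this space. Writing $u=\sum_au_a\mathbf e_a$, we have

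$$(u_0,u_1,u_2,u_3)=(\rho+qw_2,\ w_1,\ q+\rho w_2,\ w_3).$$

Differentiating the spin condition gives $w=s\times F$. Inserting the curvature into Eq. (2) gives $F=-k_2\,w\times s+\tilde F$. Hence

$$\sigma w=s\times\tilde F,\qquad\sigma=1+k_2S^2,\qquad\tilde F=\left(\alpha qs_3u_0,\ -\alpha q^2s_3w_1-\gamma\rho^2s_1w_3,\ \gamma\rho s_1u_2\right). \tag{3}$$

With $u_\perp=u_2\mathbf e_2+u_3\mathbf e_3$, the frame is transported according to

$$\frac{D\mathbf e_0}{d\tau}=c_1\mathbf e_1+\frac Aru_\perp,\qquad\frac{D\mathbf e_1}{d\tau}=c_1\mathbf e_0+\frac Gru_\perp,$$

$$\frac{D\mathbf e_2}{d\tau}=c_2\mathbf e_3-\frac{u_2}r\nabla r,\qquad\frac{D\mathbf e_3}{d\tau}=-c_2\mathbf e_2-\frac{u_3}r\nabla r.$$

The $\mathbf e_1$ and $\mathbf e_3$ components of $Dp/d\tau=F$ fix $\rho c_1=F_1+qGu_2/r$ and $qc_2=F_3-\rho Au_3/r$. Using $\dot s_i=s\cdot D\mathbf b_i/d\tau$, we obtain

$$\dot r=Au_0+Gu_1,\qquad\dot A=c_1G-\tfrac12f'u_0, \tag{4}$$

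$$\dot s_1=\tilde\Omega s_2+\frac{Gw_3}rs_3,\qquad\dot s_2=-\tilde\Omega s_1+\Xi s_3,\qquad\dot s_3=-\Xi s_2-\frac{Gw_3}rs_1, \tag{5}$$

where $\tilde\Omega=(Gu_2/r-qF_1)/\rho$ and $\Xi=(\rho F_3-Aw_3/r)/q$.

The conserved energy and total angular momentum are

$$E=\mathcal E-k_2\ell s_3,\qquad\mathbf J=(\rho s_1,\ Gs_2-qAs_1,\ \ell+\mathcal Es_3). \tag{6}$$

The components of $\mathbf J$ refer to the radial direction, $\mathbf e_2$ and $\mathbf e_3$. Fixing $J=|\mathbf J|$ determines $q$ and closes Eqs. (3)–(5).

We take $\mathbf J$ along the $z$ axis. Then $J\cos\theta=\rho s_1$, so the polar motion is the oscillation of $s_1$. The azimuth does not appear in the reduced system and follows from a quadrature. All LEs below belong to the reduced system at fixed $(E,J)$ and are measured in $\tau$.

### C. Aligned Orbits and Their Perturbations

The reflection $(s_1,s_2)\to-(s_1,s_2)$ is a symmetry. Orbits with $s=(0,0,S)$ therefore stay aligned and equatorial. With $\Delta=\sigma-\alpha S^2q^2$, Eq. (3) gives $w_1=w_3=0$ and

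$$w_2=\frac{\alpha S^2q\rho}\Delta,\qquad u_0=\frac{\rho\sigma}\Delta,\qquad u_2=\frac{q(1+k_1S^2)}\Delta,\qquad F_1=\frac{\alpha Sq\rho}\Delta.$$

We recover the known equatorial motion [11]:

$$\ell=\frac{J-ES}\sigma,\qquad\mathcal E=E+k_2S\ell,\qquad\dot r^2=\mathcal R(r)=\frac{\sigma^2}{\Delta^2}(\mathcal E^2-f\rho^2),\qquad\dot\phi=\frac{u_2}r. \tag{7}$$

We call an orbit regular if $f,\sigma,\Delta,\ell,\mathcal E$ and $1+k_1S^2$ are positive along it.

By the reflection symmetry, a small tilt $(s_1,s_2)$ decouples from the radial perturbations. To first order in the tilt, Eq. (3) gives

$$w_1=0,\qquad w_3=-s_2w_2/S,\qquad F_3=s_1(k_2w_2+\gamma\rho u_2).$$

Substituting into Eq. (5) and using $k_2'=\alpha/r$, we find

$$\dot s_1=\Omega s_2,\qquad\dot s_2=-(\Omega-SK)s_1+\frac{\dot\sigma}\sigma s_2,$$

where

$$\Omega=\frac{\mathcal Eq}{r\rho^2}-\frac{\alpha Sq^2}\Delta,\qquad K=\frac1\Delta\left\{\rho^2\left[\gamma+(\gamma k_1+\alpha k_2)S^2\right]-\frac{\alpha Sq\mathcal E}r\right\}. \tag{8}$$

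In the variables $\xi=(s_1,s_2/\sigma)$ this becomes

$$\boxed{\ \dot\xi_1=U_+\xi_2,\qquad\dot\xi_2=-U_-\xi_1,\qquad U_+=\sigma\Omega,\qquad U_-=\frac{\Omega-SK}\sigma\ } \tag{9}$$

This system is exact in $S$ and holds for any $f$. It preserves area, and its coefficients depend only on $r$.

At $S=0$, Eq. (9) is a rotation at Marck's rate $\dot\psi=EJ/(r^2+J^2)$ [17]. Put $y=1/r$, and let primes on $y,\rho,\psi$ and $Z$ denote $d/d\phi$. The geodesic equation $J^2y'^2=E^2-f\rho^2$ implies $\rho''=(E^2/\rho^4-Q)\rho$. Since $\psi'=E/\rho^2$, it follows that

$$Z''+QZ=0,\qquad Z=\rho e^{i\psi}. \tag{10}$$

## III. Effective Potential Analysis

### A. Effective Potential

Here we take $\sqrt{12}<J\le4$, which includes the value $J=4$ of Ref. [13]. At $S=0$ we have $\mathcal R=E^2-V$, with $V=f(1+J^2y^2)$. Writing $\mathcal L=\ln(r/2)$,

$$\partial_yV=N-hD,\qquad N=-2+2J^2y-6J^2y^2,\qquad D=\mathcal L-1+J^2y^2(3\mathcal L-1).$$

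The function $D$ decreases with $y$, because

$$y\,\partial_yD=-1+J^2y^2(6\mathcal L-5)\le-1+12e^{-8/3}<0.$$

Moreover $D(1/4)>J^2/6-2=\max N>0$, and the maximum of $N$ is at $y=1/6$. Hence $h_c=\max_{y\le1/4}N/D$ lies in $(0,1)$.

For $0\le h\le1$ and $0<y\le1/2$,

$$\partial_y^3V=-12J^2-h/y^2+hJ^2(11-6\mathcal L)<0.$$

Thus $\partial_yV$ is strictly concave, and it is negative at both ends of the interval. For $0\le h<h_c$ it has exactly two zeros, both simple, corresponding to a barrier at $r_b$ and a well.

For $h>0$ we have $V(r_b)<V|_{h=0}(r_b)\le1$. At the energy $E^2=V(r_b)$ there is therefore a homoclinic loop, running from $r_b$ to a simple apocenter $r_a$ and back.

### B. Saddle Points

On regular orbits $\partial_E(\mathcal E^2-f\rho^2)=2(\mathcal E+fS\ell/r^2)/\sigma>0$. The loop thus continues analytically to $S>0$, with energy $E_*(S,h)$. It does so as long as it stays regular, with a nondegenerate barrier and a finite simple apocenter.

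The radial exponent and the tilt frequency at the barrier are given by

$$\lambda_r^2=\tfrac12\mathcal R''(r_b),\qquad\omega^2=\Omega\,(\Omega-SK)\big|_{r_b}. \tag{11}$$

At $S=0$ we have $\omega^2>0$. Let $(0,S_1)$ be the maximal interval of spins on which the loop persists with $\omega^2>0$. If $\omega^2$ changes sign at $S_1$, let $(S_1,S_2)$ be the following maximal interval on which it persists with $\omega^2<0$. Both intervals depend on $h$ and $J$.

Off-plane equilibria can branch off the barrier only where $\omega^2=0$. This equation is the analytic form of the boundary between the potential types B1 and B2 of Ref. [4]. For $J=4$, Ref. [13] locates that boundary numerically at $S=0.636$ for $h=0$ and at $S=0.843$ for $h=0.4$.

## IV. Chaotic Dynamics Analysis

### A. Floquet Formula

Consider a bound aligned orbit of radial period $T$. Its in-plane exponents vanish, so its maximal LE is the Floquet exponent $\lambda_\perp$ of Eq. (9). With $\zeta=\xi_1+i\xi_2$, that equation reads

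$$\dot\zeta=-iW\zeta+i\beta\bar\zeta,\qquad W=\tfrac12(U_++U_-),\qquad\beta=\tfrac12(U_+-U_-). \tag{12}$$

Place $\tau=0$ at a turning point. The monodromy over $[-T/2,T/2]$ has the form $\zeta\mapsto C\zeta+B\bar\zeta$, with $|C|^2-|B|^2=1$ and trace $2\operatorname{Re}C$. Therefore

$$\sinh^2(\lambda_\perp T)=\left[\,|B|^2-(\operatorname{Im}C)^2\,\right]_+, \tag{13}$$

where $[\,\cdot\,]_+$ is the positive part.

Define $\psi=\int_0^\tau W\,d\tau$, $\Psi=\oint W\,d\tau$ and $\|\beta\|=\oint|\beta|\,d\tau$. The variable $\chi=e^{i\psi}\zeta$ obeys $\dot\chi=i\beta e^{2i\psi}\bar\chi$. As $\beta$ is even and $\psi$ is odd, Picard iteration gives

$$C=e^{-i\Psi}\left[1+O(\|\beta\|^2)\right],\qquad B=iI+O(\|\beta\|^3),\qquad I=\int_{-T/2}^{T/2}\beta\cos2\psi\,d\tau. \tag{14}$$

For small $\beta$, the ratio of polar to radial frequency is $\Psi/2\pi$. Instability can then occur only near $\Psi=n\pi$.

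### B. A Resonance Created by the Hair

**Theorem 1.** *Fix any $S>0$, $0<e<1$ and $C_0>6$. Set $E^2=1-(1-e^2)/L^2$ and $J=L+ES$, and consider the bound aligned orbit for $0\le h\le C_0/L^2$. For large $L$, the exponent $\lambda_\perp$ vanishes outside a single interval of $h$. As $L\to\infty$,*

$$\lambda_\perp T=\frac{15\pi}4\frac{Se^2}{L^5}\left\{\left[1-\left(\frac{h-h_1}{\delta h}\right)^2\right]_+^{1/2}+o(1)\right\}, \tag{15}$$

*where*

$$h_1=\frac{3\left(1+\sqrt{1-e^2}\right)}{L^2}\,[1+o(1)],\qquad\delta h=\frac{15}4\left(1+\sqrt{1-e^2}\right)\frac{Se^2}{L^5}. \tag{16}$$

*Proof.* Put $\epsilon=L^{-2}$, $Y=L^2/r$ and $M_L=1+\frac h2\ln(L^2/2)$. Then $f=1-\epsilon Y(2M_L-h\ln Y)$ and $k_i=O(L^{-6})$. With $\phi$ as time, Eqs. (7) and (8) give

$$Y'^2=L^2\left[E^2-f(1+\epsilon Y^2)\right]+O(L^{-3}),$$

$$\frac W{\dot\phi}=\frac E{\rho^2}+O(L^{-3}),\qquad\frac\beta{\dot\phi}=\frac S{2L}\rho^2(1-Q)+O(L^{-6}).$$

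Here $1-Q=3\epsilon Y[1+o(1)]$, so $\|\beta\|=O(L^{-3})$. It follows that $\vartheta=-\arg C$ equals its value on the geodesic with constants $(E,L)$ up to $O(L^{-3})$. It also follows that

$$I=\frac S{2L}\oint(1-Q)\operatorname{Re}Z^2\,d\phi+O(L^{-6}), \tag{17}$$

with the integral taken on that geodesic.

The rescaled equations are analytic in $(1/L,h,M_L)$ near $(0,0,1)$. The remainders may therefore be differentiated in $h$, at the cost of a factor $\partial_hM_L=O(\ln L)$.

*Position.* The geodesic satisfies

$$Y''+Y=M_L-\tfrac h2(1+\ln Y)+3\epsilon Y^2+o(\epsilon).$$

Thus $Y=1+e\cos\Theta+o(1)$, where $\Theta=\kappa\phi$ and $2\pi/\kappa$ is the radial period in $\phi$. Let $\eta=1+\sqrt{1-e^2}$. The first harmonic of $\ln(1+e\cos\Theta)$ is $(2e/\eta)\cos\Theta$. Balancing first harmonics gives

$$\kappa^2=1-6\epsilon+h/\eta+o(\epsilon).$$

The mean of $E/\rho^2$ is $1-\frac32\epsilon+o(\epsilon)$. Hence

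$$\frac\vartheta{2\pi}=1+\frac32\epsilon-\frac h{2\eta}+o(\epsilon),\qquad\partial_h\vartheta=-\frac\pi\eta+o(1). \tag{18}$$

There is a unique $h_1$ with $\vartheta=2\pi$, and it satisfies Eq. (16).

*Strength.* The geodesic is exactly resonant at a hair value within $O(L^{-3})$ of $h_1$. Since $\partial_hB=O(L^{-3}\ln L)$, we may evaluate Eq. (17) there, with error $o(L^{-5})$.

At that value $Z=\sum_kz_ke^{ik\Theta}$ is periodic, the $z_k$ are real, and $Z=e^{i\Theta}+O(\epsilon)$. Equation (10) becomes

$$Z''+Z=(1-Q)Z=3\epsilon(1+e\cos\Theta)e^{i\Theta}+o(\epsilon).$$

Its harmonics $k=0,1,2$ give, up to $o(\epsilon)$,

$$z_0=\tfrac32\epsilon e,\qquad1-\kappa^2=3\epsilon,\qquad z_2=-\tfrac12\epsilon e.$$

The harmonics with $k\le-2$ or $k\ge3$ are together $o(\epsilon)$ in $H^2$. The second harmonic of $|Z|^2=1+\epsilon Y^2$ then gives $z_{-1}=\frac14\epsilon e^2+o(\epsilon)$. By Parseval's identity,

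$$\langle(1-Q)Z^2\rangle=\sum_k(1-\kappa^2k^2)z_kz_{-k}=z_0^2+2(1-\kappa^2)z_1z_{-1}+o(\epsilon^2)=\tfrac{15}4\epsilon^2e^2+o(\epsilon^2).$$

Consequently $|B(h_1)|=\frac{15\pi}4Se^2L^{-5}[1+o(1)]$.

By Eq. (13), $\lambda_\perp>0$ exactly when $|\tan\vartheta|<|B|$. Since $\partial_h\vartheta\to-\pi/\eta$ and $\partial_hB\to0$, this set is a single interval around $h_1$. Expanding Eq. (13) there gives Eqs. (15) and (16). ∎

These orbits are linearly stable at $h=0$. The hair slows the advance of the pericenter until the polar and radial frequencies coincide, at semilatus rectum $L^2\simeq3\eta/h$. In particular, there is no spin for which the hair lowers the LE of every orbit.

### C. Resonance Cascade at Finite Spin

We now fix $(S,J,E)$, with $E=E_*(S,h_*)$. We let $h$ approach the plunge threshold $h_*$ from the side on which the aligned orbit is bound.

**Theorem 2.** *Fix $\sqrt{12}<J\le4$. Let $h_*\in(0,h_c)$ lie outside a certain set with no accumulation point in $[0,h_c)$. Let $S$ lie in $(0,S_1)$ or $(S_1,S_2)$, outside a discrete subset of these intervals that depends on $h_*$. Then*

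$$T=\lambda_r^{-1}\ln|h-h_*|^{-1}+\mathrm{const}+o(1),$$

*and there is a constant $\mathcal C$ with the following properties.*

*(i) If $S<S_1$, then $|\mathcal C|>1$ and*

$$\cosh(\lambda_\perp T)=\max\left\{1,\ |\mathcal C|\,|\cos(\omega T+\arg\mathcal C)|\right\}+o(1). \tag{19}$$

*The exponent has infinitely many peaks, separated by intervals on which it vanishes. Their centers $h_n$, defined by $\omega T+\arg\mathcal C=n\pi$, obey*

$$\frac{h_{n+1}-h_*}{h_n-h_*}\to e^{-\pi\lambda_r/\omega},\qquad\lambda_\perp(h_n)\sim\frac\omega{n\pi}\operatorname{arccosh}|\mathcal C|. \tag{20}$$

*(ii) If $S_1<S<S_2$, then $|\mathcal C|\ne0,1$ and*

$$\lambda_\perp=|\omega|+\frac{\ln|\mathcal C|+o(1)}T. \tag{21}$$

*The exponent is positive and strictly monotonic in $h$ near $h_*$.*

*Proof.* Put $\mu=i\omega$ in case (i) and $\mu=|\omega|$ in case (ii). The coefficient matrix $\mathsf A_b$ of Eq. (9) at the barrier has eigenvalues $\pm\mu$ and eigenvectors $v_\pm=(U_+,\pm\mu)$.

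*Scattering along the loop.* Put $\tau=0$ at the apocenter. For large $|\tau|$, the radius is a convergent power series in $e^{-\lambda_r|\tau|}$. The Frobenius method gives solutions

$$\xi^-\sim e^{\mu\tau}v_+\quad(\tau\to-\infty),\qquad\xi^+\sim e^{-\mu\tau}v_-\quad(\tau\to+\infty).$$

Its recursion inverts only the matrices $\mathsf A_b\mp(\mu+j\lambda_r)$ with $j\ge1$. These solutions are therefore analytic in the parameters for $\operatorname{Re}\mu>-\lambda_r/2$. Define

$$\mathcal C=\frac{\det(\xi^-,\xi^+)}{\det(v_+,v_-)}.$$

This is the coefficient of $e^{\mu\tau}v_+$ in $\xi^-$ as $\tau\to+\infty$. In case (i), let $\mathcal B$ be the coefficient of $e^{-\mu\tau}v_-$. Conservation of area gives $|\mathcal C|^2=1+|\mathcal B|^2$.

*The exceptional sets.* For small $S$, rescale $(\xi_1,\xi_2)\to(c\xi_1,\xi_2/c)$ so that $\beta(r_b)=0$. Equation (8) then gives

$$\beta=\frac{S\dot\psi}{2EJ}\,[g(r)-g(r_b)]+O(S^2),\qquad g=\rho^4(1-Q).$$

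The remainder vanishes at $r_b$, so it decays exponentially along the loop. The iteration that led to Eq. (14) yields

$$|\mathcal B|=\frac{S|\mathcal I|}{2EJ}+O(S^2),\qquad\mathcal I=\int_{-\infty}^\infty[g(r_b)-g(r)]\cos2\psi\,d\psi, \tag{22}$$

where the integral runs over the geodesic loop.

The Appendix shows that the zeros of $\mathcal I(h_*)$ do not accumulate in $[0,h_c)$. Exclude them. Then $|\mathcal C|^2-1$ is analytic on $[0,S_1)$ and not identically zero, so its zeros are isolated.

Near $S_1$, $\mathcal C$ is a meromorphic function of $\sqrt{S-S_1}$. If it were identically $0$, $1$ or $-1$ on $(S_1,S_2)$, it would have the same constant value just below $S_1$. That contradicts what we have just shown. So these three values occur only at isolated spins.

Finally, $\partial_h\mathcal R(r_b)$ is analytic in $S$ and equals $\rho^2\mathcal L/r_b>0$ at $S=0$. We exclude its isolated zeros too.

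*The monodromy.* Let $-\delta$ be the local minimum of $\mathcal R$ near $r_b$. By the last exclusion, $\delta$ is an analytic coordinate on $h$ near $h_*$. The analytic Morse lemma gives $\mathcal R=z^2-\delta$, with $\partial_rz=\lambda_r+O(|z|+|\delta|)$.

Fix a small $z_0>0$. In the neck $z\le z_0$ we can write

$$z=\sqrt\delta\cosh(t_0-t),\qquad|d\tau|=\frac{dt}{\partial_rz},\qquad0\le t\le t_0=\tfrac12\ln\frac{4z_0^2}\delta+O(\delta).$$

Thus $z=z_0e^{-t}+O(\sqrt\delta)$, while on the loop $z=z_0e^{-t}$. The coefficients of Eq. (9) on the two orbits differ by $O(\sqrt\delta)$ in the neck and by $O(\delta)$ outside it. Integrating $d\tau$ gives the stated form of $T$.

The coefficient matrix differs from $\mathsf A_b$ by a term whose integral over the period is uniformly bounded. By Gronwall's inequality, propagators over a time $\Delta\tau\le T$ are $O(e^{\operatorname{Re}\mu\,\Delta\tau})$. The monodromy $\mathsf M$ therefore differs from the propagator along the loop over $[-T/2,T/2]$ by $O(\delta^ce^{\operatorname{Re}\mu\,T})$, for some $c>0$. The asymptotics of the loop solutions now give

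$$\operatorname{tr}\mathsf M=\begin{cases}2\operatorname{Re}\left(\mathcal Ce^{i\omega T}\right)+O(\delta^c),&\text{case (i)},\\ \mathcal Ce^{\mu T}\left[1+O(\delta^c)\right],&\text{case (ii)}.\end{cases}$$

Equations (19)–(21) follow from $\cosh(\lambda_\perp T)=\max\{1,\frac12|\operatorname{tr}\mathsf M|\}$.

To prove monotonicity, take $\delta$ complex with $|\arg\delta|<1$, and let $t$ run along the segment $[0,t_0]$. Since $\operatorname{Im}t_0$ is bounded, the same estimates hold. The remainders are holomorphic, so Cauchy's estimate allows us to differentiate them in $\ln\delta$. In case (ii) this gives

$$\frac{d\lambda_\perp}{d\ln\delta}=\frac{\ln|\mathcal C|}{\lambda_rT^2}\,[1+o(1)]\ne0.\qquad∎$$

Whether the response near the threshold oscillates is thus decided by the sign of $\omega^2$ in Eq. (11). Part (ii) does not exclude peaks farther from the threshold.

### D. Maximal LE of Arbitrary Orbits

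We now allow any spin orientation. Fix $(E,J)$. Let $h$ range over a compact interval on which the geodesic in the well has two simple turning points. For small $S$, the nearby component of the energy level is a circle times the spin sphere. Let $\lambda_{\max}$ be the supremum of the maximal LE over all orbits in it.

Let $T$ and $\Psi_0$ be the geodesic values of the period and of $\Psi$, and let $n\pi$ be the multiple of $\pi$ nearest to $\Psi_0$. Define

$$x=\frac{\Psi_0-n\pi}S,\qquad a=\partial_S\Psi\big|_{S=0},\qquad b=\frac12\int_{-T/2}^{T/2}\rho^2\gamma\cos2\psi\,d\tau\,\Big|_{S=0}. \tag{23}$$

The derivative is taken at fixed $(E,J,h)$. Both $a$ and $b$ are given by one-dimensional quadratures.

**Theorem 3.** *As $S\to0$, uniformly in $h$,*

$$\lambda_{\max}=\frac ST\,[\Gamma+o(1)],\qquad\Gamma^2=\begin{cases}2|b|\,(d^2-x^2)/d,&|x|<d,\\ \left[\,b^2-(|x|-|a|)^2\,\right]_+,&|x|\ge d,\end{cases} \tag{24}$$

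*where $d=|a|-|b|$.*

*Proof.* Equation (3) gives $w=O(S^2)$ and $F=q\rho(\alpha s_3,0,\gamma s_1)+O(S^3)$. To first order, Eq. (4), the energy and $J$ therefore involve only $s_3$. They agree with the aligned expressions under $S\to s_3$.

Put $\hat s=s/S$ and $\zeta=\hat s_1+i\hat s_2$. Up to $O(S^2)$, Eq. (5) becomes Eq. (12) with $S\to s_3$, together with

$$\frac{d\hat s_3}{d\tau}=-\frac S2\rho^2\gamma\operatorname{Im}\zeta^2.$$

Integrating over one radial period gives the return map $P$ of the spin sphere:

$$\zeta\mapsto e^{-i\Psi_0}(1-iSa\hat s_3)\zeta+iSb\,\hat s_3\bar\zeta,\qquad\hat s_3\mapsto\hat s_3-Sb\operatorname{Im}\left(e^{-i\Psi_0}\zeta^2\right). \tag{25}$$

The error is $O(S^2)$ in $C^2$, and the return time is $T+O(S)$. By compactness, it suffices to treat sequences $S\to0$ along which $h$ converges and $x$ has a finite or infinite limit.

*Finite $x$.* Up to the exact symmetry $\zeta\to-\zeta$, the map is $\mathrm{id}+S\mathsf v+o(S)$. With $\tilde b=(-1)^nb$,

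$$\mathsf v=\left([x+(a+\tilde b)\hat s_3]\hat s_2,\ -[x+(a-\tilde b)\hat s_3]\hat s_1,\ -2\tilde b\,\hat s_1\hat s_2\right). \tag{26}$$

This is the area-preserving flow of the Zhukovsky-Volterra gyrostat. For $b=0$ all its exponents vanish. For $b\ne0$ its equilibria have $\hat s_1\hat s_2=0$, and their squared exponents are:

- $b^2-(x\pm a)^2$ at the poles $\hat s_3=\pm1$;
- $2\tilde b(a-\tilde b)(1-\hat s_3^2)$ where $\hat s_2=0$ and $x+(a-\tilde b)\hat s_3=0$;
- $-2\tilde b(a+\tilde b)(1-\hat s_3^2)$ where $\hat s_1=0$ and $x+(a+\tilde b)\hat s_3=0$.

The maximum of these values and zero is $\Gamma^2$. If $\Gamma>0$, the corresponding saddle persists as a fixed point of $P^2$ by the implicit function theorem. Its exponent per return is $S\Gamma+o(S)$. This proves the lower bound.

For the upper bound we use the following theorem [18]. For a smooth flow $\varphi^t$ on a compact manifold, $\lim t^{-1}\ln\max\|D\varphi^t\|$ equals the supremum of the top LE over ergodic measures.

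By the Poincaré-Bendixson theorem, ergodic measures on the sphere are carried by equilibria or periodic orbits. Periodic orbits of an area-preserving surface flow have zero exponents. So for each $\varepsilon>0$ there is a $t$ with $\max\|D\varphi^t\|\le e^{(\Gamma+\varepsilon)t}$.

For even $j$ with $jS\to t$, the iterate $P^j$ converges to $\varphi^t$ in $C^1$. Submultiplicativity of the norm then bounds the exponent per return of every orbit by $S(\Gamma+2\varepsilon)$.

*Infinite $x$.* Pass to the frame that rotates by $\Psi_0$ per return. At the $j$th return, the terms of Eq. (25) containing $b$ carry factors $e^{\pm2ij\Psi_0}$. The partial sums of these factors are bounded by $1/|\sin\Psi_0|=O(1/(S|x|))$.

Summation by parts shows that these terms contribute $O(1/|x|)$ in $C^1$ over $t/S$ returns. The limiting flow is Eq. (26) with $x=b=0$, whose exponents vanish. The previous argument gives $\lambda_{\max}=o(S)$, as Eq. (24) requires. ∎

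At order $S$, the response is therefore confined to the lines $\Psi_0=n\pi$. An azimuthal commensurability produces no response at this order unless it coincides with one of them. When $|a|>|b|>0$, each line has three lobes. The central lobe comes from tilted spins, and the side lobes come from aligned and anti-aligned spins.

On resonance $\oint\cos2\psi\,d\psi=0$ and $\rho^2\gamma\,d\tau=g\,d\psi/(EJ)$. Dominated convergence then gives $|b|\to|\mathcal I|/(2EJ)$ along the resonances approaching a threshold $h_*$. If $\mathcal I(h_*)\ne0$, all sufficiently high resonances are present. The number of peaks of $\lambda_{\max}(h)$ then grows without bound as $S\to0$.

## V. Gravitational Waveform

In the quadrupole approximation used in Ref. [13], an observer at $(\theta_{\rm obs},\phi_{\rm obs})=(\pi/2,0)$ receives $h_\times\propto d^2(r^2\sin\theta\cos\theta\sin\phi)/d\tau^2$. This vanishes for an aligned orbit. To first order in the tilt,

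$$h_\times\propto\frac1J\frac{d^2}{d\tau^2}\left(r^2\rho\,s_1\sin\phi\right). \tag{27}$$

When $|\operatorname{Re}C|<1$, this signal stays bounded. Inside a peak, the growing solution of Eq. (9) is $e^{\lambda_\perp\tau}$ times a $T$-periodic or $T$-antiperiodic function. The cross polarization then grows at the rate $\lambda_\perp$ for as long as the tilt is small.

Its frequencies are $\omega_\phi+j\omega_r/2$, where $\omega_\phi$ and $\omega_r$ are the mean azimuthal and radial frequencies. The integer $j$ is even in the periodic case and odd in the antiperiodic case.

## VI. Conclusions and Discussions

We have derived how the LEs of a spinning particle respond to Horndeski hair. At every spin, weak hair opens a resonance among weak-field orbits that are stable around a Schwarzschild BH. Near the plunge threshold, the response generically has infinitely many peaks below the critical spin $S_1$ and is monotonic on $(S_1,S_2)$. At small spin, Eq. (24) gives the largest exponent of all orbits in the well.

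These results turn the non-monotonic, spin-dependent response seen in Ref. [13] into explicit laws. They also identify the relevant resonances as $2\omega_\theta=n\omega_r$. The polar ratios $1.000$ and $0.500$ reported there are of this form.

The results have three limits. Theorems 1 and 2 concern the linear instability of aligned orbits, which bounds the largest exponent from below but does not by itself prove chaos. We have not located the exceptional parameters of Theorem 2, nor reproduced the individual numerical exponents of Ref. [13]. Finally, we have used the same pole-dipole model as that work, and a spin-induced quadrupole would change the resonance strengths at the same order. Including it, and extending Eq. (9) to rotating hairy BHs, are natural next steps.

## Appendix: The Loop Integral

### 1. Value at $h=0$

Let $y_b=1/r_b$, $4k^2=6y_b-1$ and $\nu^2=4(r_b-3)/(6-r_b)$. With $X=k\phi$, the Schwarzschild loop has

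$$y=y_b-2k^2\operatorname{sech}^2X,\qquad Q=k^2(\nu^2+6\operatorname{sech}^2X).$$

The circular-orbit conditions give $E=\nu k\rho_b^2$. Equation (10) is now of Pöschl-Teller type. Its solution that is positive at $X=0$ and is a pure wave $e^{i\nu X}$ of amplitude $\rho_b$ at $+\infty$ is

$$Z=c\,e^{i\nu X}\left(1+\nu^2+3i\nu\tanh X-3\tanh^2X\right),\qquad c^2=\frac{\rho_b^2}{(1+\nu^2)(4+\nu^2)}.$$

By parity, we may replace $\cos2\psi$ by $e^{2i\psi}$ in Eq. (22). The integrand with respect to $\phi$ is then

$$\frac{g(r_b)}{2i}\left(e^{2i\psi}\right)'-E(1-Q)Z^2.$$

It decays as $\operatorname{Re}X\to\pm\infty$, and it is multiplied by $e^{-2\pi\nu}$ under $X\to X+i\pi$. The first term is the derivative of the meromorphic function $e^{2i\psi}=Z(X)/Z(-X)$, up to a constant, so it has no residues. The second has one pole in the strip, at $X=i\pi/2$.

Write $X=i\pi/2+\varsigma$ and $Z=ce^{-\pi\nu/2}\hat z(\varsigma)$. Then

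$$\hat z_{\varsigma\varsigma}+(\nu^2-6/\sinh^2\varsigma)\hat z=0.$$

The Frobenius exponents are $-2$ and $3$. The even part of $\hat z$ starts with $-3\varsigma^{-2}$, and the odd part with $c_3\varsigma^3$.

The Wronskian of $\hat z(-\varsigma)$ and $\hat z(\varsigma)$ equals $-30c_3$ at the origin and $2i\nu(1+\nu^2)(4+\nu^2)$ at infinity. This determines $c_3$. Since $1-Q=6k^2/\varsigma^2+O(1)$ is even in $\varsigma$,

$$\operatorname{Res}\,(1-Q)Z^2=-36k^2c_3c^2e^{-\pi\nu}=\tfrac{12}5\,i\nu k^2\rho_b^2e^{-\pi\nu}.$$

The residue theorem gives $(1-e^{-2\pi\nu})\mathcal I=-(2\pi iE/k)\operatorname{Res}\,(1-Q)Z^2$. Therefore

$$\mathcal I\big|_{h=0}=\frac{12\pi}5\frac{E^2}{\sinh\pi\nu}>0. \tag{28}$$

This calculation also holds for $J=4$, where $r_b=4$ and the apocenter is at infinity.

### 2. Dependence on the Hair

Let $y_a=1/r_a$, and factor $E^2-V=(y-y_a)(y_b-y)^2\mathcal F(y)$. Here $\mathcal F$ is positive and analytic on $[y_a,y_b]$. With $y=y_b-(y_b-y_a)\operatorname{sech}^2X$,

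$$\frac{d\psi}{dX}=\frac{2EJ}{\rho^2\sqrt{(y_b-y_a)\mathcal F}}.$$

For complex $h$ near a point of $(0,h_c)$, the integrand of $\mathcal I$ with respect to $X$ is analytic in $h$. It is bounded by a constant times $e^{-2|X|+O(|\operatorname{Im}h|)|X|}$. Hence $\mathcal I$ is analytic on $(0,h_c)$. For $J<4$ the same argument applies at $h=0$.

For $J=4$ we check continuity as $h\to0^+$. The hair lowers the barrier at first order, so $1-E^2\ge c'h$ for some $c'>0$. Also $1-E^2=1-V(y_a)=O(\sqrt{y_a})$. Thus $y_a$ is bounded below by a multiple of $h^2$, and $h\ln y_a\to0$.

It follows that $V-V|_{h=0}\to0$ in $C^1$ on $[y_a,y_b]$, and smoothly away from $y=0$. Hence $\mathcal F\to2J^2$ uniformly. Since $|g(r)-g(r_b)|=O(\operatorname{sech}^2X)$ uniformly, dominated convergence shows that $\mathcal I$ tends to the value in Eq. (28).

So $\mathcal I$ is analytic on $(0,h_c)$ and positive for small $h$. Its zeros have no accumulation point in $[0,h_c)$.
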